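# Critical mass, rate, and predictability of extreme events in networks of excitable units

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deterministic networks of diffusively coupled FitzHugh–Nagumo units can generate and terminate extreme events indefinitely. In an asymptotic regime with a minority of self-oscillating units, an event requires a critical mass of nearly simultaneous excitations, which recruits other units by an explicit cascade rule. We derive the event rate for arbitrary coupling topologies. For complete, hub, and small-world topologies, the inter-event intervals can be made arbitrarily close to exponential. These statements hold for open sets of parameters and along every trajectory from a large open set of initial conditions. Despite their Poisson-like statistics, the events can be predicted over arbitrarily many mean waiting times.

## I. Introduction

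Epileptic seizures, rogue waves, and blackouts are brief, system-wide excursions that interrupt long periods of ordinary fluctuations. How a system produces such events without external forcing, and how early they can be foreseen, are central questions in the study of extreme events [1].

Ansmann, Karnatak, Lehnertz, and Feudel [2] found such events in simulations of coupled FitzHugh–Nagumo units. In a completely coupled network of 101 units, an event almost always followed once 23 units were excited. The inter-event intervals were nearly exponential, and no sign of long-term predictability was seen. The authors asked whether networks with hubs behave similarly. Later studies traced the onset of the events to an interior crisis [3], found them on further topologies [4–6], and constructed short-term precursors [7,8]. For this model, the evidence on the critical mass and the interval statistics is numerical. We know of no published proof of either.

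Here, we identify a regime of the same equations in which a critical mass, the recruitment, the termination, the event rate, and the exponential law can all be proved. The regime differs from the one simulated in Ref. [2], and its mechanism does not rely on chaos. In Sec. II we define the systems and state the result. Section III treats the generation and termination of an event, and Sec. IV the statistics and prediction of events. We discuss related work and limitations in Sec. V. The appendices contain the remaining estimates.

## II. Model systems and their behavior

### A. Pacemakers and followers

We consider $n$ units with a symmetric adjacency matrix $A\in\{0,1\}^{n\times n}$:

$$\dot x_i=f_{a_i}(x_i)-y_i+k\sum_jA_{ij}(x_j-x_i),\qquad \dot y_i=b_ix_i-c_iy_i,\tag{1}$$

where $f_a(x)=x(a-x)(x-1)$. We divide the units into a set $P$ of $m$ *pacemakers* and a set $F$ of *followers*. We fix an integer $r$ with $2\le r\le m$, which will be the critical mass. We also fix $a\in[-0.1,0)$, $\gamma\in(0,3]$, and positive numbers $\theta_i,\beta_i$ for each follower.

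A small parameter $\rho$ sets the scales

$$\delta=\rho^{r-1/4},\qquad T_e=\rho/\delta,\qquad T_w=\rho^{1-r},\qquad T_p=\rho^{-r-1/4}.\tag{2}$$

They satisfy $\rho\ll1\ll T_e\ll T_w\ll T_p$. In this order, these will be the coincidence window, the pacemaker period, the event duration, the waiting time, and the prediction horizon. With $0<\varepsilon\le\delta^6$, we set $k=\delta^2$, $c_i=\gamma b_i$, and

$$a_j=a,\quad b_j=\varepsilon\beta_j\quad(j\in P),\qquad a_i=2\delta\sqrt{\theta_i},\quad b_i=\varepsilon\beta_i/T_e\quad(i\in F).\tag{3}$$

From now on, time is measured in units of $1/\varepsilon$.

An uncoupled follower is excitable. An uncoupled pacemaker performs, for $\varepsilon\to0$, a relaxation oscillation between the knees $(x_\pm,y_\pm)$ of $f_a$, where $x_-<0<x_+$. It never stalls, because $x-\gamma f_a(x)$ has the sign of $x$. Both of its jumps have height $J=\sqrt{1-a+a^2}$. We write this oscillation as $x_j=U(\varphi_j+\nu_jt)$, where $U$ has period 1 and jumps up at the integers.

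The frequency $\nu_j$ is proportional to $\beta_j$. We draw the $\nu_j$ independently from a bounded density on a compact subinterval of $(0,\infty)$. This only gives a meaning to "most parameter values"; the dynamics is deterministic.

For large $X$, the vector field points into the box $|x_i|\le X$, $|y_i|\le2X/\gamma$. We fix such a box. An initial condition in it is *admissible* if every pacemaker has $y_-<y_j<y_+$ and $x_j\notin[x_-,x_+]$. The followers may start anywhere in the box.

Let $e(t)$ be the number of followers with $x_i>0.6$, and fix a level $E\ge1$. An *extreme event* occurs when $e$ reaches $E$ after having been below $E$ for a time $\rho^{1/8}T_w$. This dead time merges repeated crossings into one event.

### B. The cascade rule

Let $p_i$ be the number of pacemakers adjacent to follower $i$. We assume

$$\theta_i>J\min(r-1,p_i),\qquad\theta_i\notin\mathbb Z,\qquad\theta_i-J\notin\mathbb Z.\tag{4}$$

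Suppose that the members of a set $S$ of $r$ pacemakers jump up at times $\rho s_j$. We call $(s_j)$, modulo a common shift, the *pattern*. Each follower has a *margin* $z_i$, which initially equals $\theta_i$. It drops by $J$ whenever a neighbor in $S$ jumps, and otherwise obeys

$$dz_i/ds=\beta_i\left(\sqrt{\theta_i}-\sqrt{z_i}\right).\tag{5}$$

By Eq. (4), it is positive before the last jump. Let $z_i^*$ be its value just after that jump. The *cascade* $\mathcal C$ is the smallest set of followers that contains $i$ whenever

$$z_i^*<\text{number of neighbors of $i$ in }\mathcal C.\tag{6}$$

A pattern is *degenerate* if two $s_j$ agree or some $z_i^*$ is an integer. Degenerate patterns form a closed null set. Indeed, for a fixed order of the jumps, $z_i^*$ either equals $\theta_i$ or $\theta_i-J$, or is strictly monotone in the jump time of the earliest neighbor of $i$. Away from degenerate patterns, $\mathcal C$ is locally constant.

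Let $\Omega_S\subset\mathbb R^{r-1}$ be the set of nondegenerate patterns with $|\mathcal C|\ge E$, in the coordinates $s_j-s_1$. It is bounded, because a cascade can only start at a common neighbor of all of $S$ and $\theta_i-z_i$ decays exponentially between jumps. Let $V_S$ be its volume, and assume $V=\sum_SV_S>0$. We define a rate and an overlap:

$$\lambda=\rho^{r-1}\sum_SV_S\prod_{j\in S}\nu_j,\qquad\omega=V^{-2}\sum_{S\cap S'\ne\emptyset}V_SV_{S'}.\tag{7}$$

Finally, the followers are *ranked* if every connected set of followers has a member whose $\beta_i$ is at least 2000 times smaller than that of each other member. Every graph admits such a choice. We have not optimized the constant.

### C. Main result

**Theorem.** Let the followers be ranked, and let $\eta>0$. For all sufficiently small $\rho$, there is a set of frequency vectors of probability at least $1-\eta$ with the following properties. They hold for every $\varepsilon\le\delta^6$ and every admissible initial condition, after a finite transient.

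**(a) Critical mass.** All followers satisfy $|x_i|\le C\delta$, except within a time $CT_e$ of moments at which $r$ pacemakers jump up within a time $C\rho$. The constant $C$ does not depend on $\rho$.

**(b) Prediction.** Measure the pacemaker phases at any time $t_0$, continue them linearly, and predict an event whenever $r$ jumps form a pattern in some $\Omega_S$. On $[t_0,t_0+T_p]$, predicted and actual event times agree up to $o(\rho)$, apart from at most $\eta\lambda T_p$ missed events and false alarms.

**(c) Rate.** Every time interval of length $T_p$ contains between $(1-\eta)\lambda T_p$ and $(1+\eta)\lambda T_p$ events.

**(d) Exponential law.** Suppose that $\omega\le\omega_0$, where $\omega_0>0$ depends only on $\eta$, $r$, and the frequency density. Let $H_T(s)$ be the fraction of the inter-event intervals up to time $T$ that exceed $s/\lambda$. Then

$$\limsup_{T\to\infty}\ \sup_{s\ge0}\left|H_T(s)-e^{-s}\right|\le\eta.$$

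The events are thus recurrent, rare, and short: they occupy a fraction $O(\rho^{1/4})$ of the time. The prediction horizon comprises $\lambda T_p\asymp\rho^{-5/4}$ mean waiting times.

All estimates below tolerate relative changes of size $o(\delta^2)$ in each of $a_i,b_i,c_i,k$. The conclusions therefore hold on open subsets of the full parameter space of Eq. (1). A finite-time version without ranking is given in Sec. IV C.

### D. Three coupling topologies

In the following examples, the $\theta_i$ are understood to satisfy Eq. (4).

**(A) Complete coupling.** Give all followers the same $\theta\in((r-1)J,rJ)$, and let $E=|F|$. Fewer than $r$ nearly simultaneous jumps excite no follower, whereas $r$ sufficiently close jumps excite all of them. The $V_S$ are therefore positive and equal, and $\omega\le r^2/m$.

Since $z_i^*$ increases with $\beta_i$, a cascade starts from the followers with the lowest $b_i$. Since $z_i^*\le\theta$, it has either at most $\theta$ members or comprises all followers. Both features have counterparts in the proto-events of Ref. [2].

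The mean $\bar x$ of all $x_i$ satisfies $|\bar x|\le1.1\,m/n+o(1)$ while the followers rest. It reaches at least $1-1.5\,m/n-o(1)$ in a correctly predicted event. For $r^2\ll m\ll n$, the events thus dwarf the ordinary fluctuations and have nearly exponential intervals.

**(B) A hub.** Take any connected network of followers and attach the $m$ pacemakers as leaves to one unit $h$. Choose $\theta_h=\theta\in((r-1)J,rJ)$, all other $\theta_i=1/2$, and $E=|F|$. Every nonempty cascade is then global, and again $\omega\le r^2/m$. On a star, ranking only requires the excitable leaves to be 2000 times faster than the hub.

For $r=2$, an event occurs if the second jump arrives before $z_h$ has recovered from $\theta-J$ to $J$. Integrating Eq. (5) gives

$$\lambda=\frac{4\rho}{\beta_h}\left[\sqrt\theta\,\ln\frac{\sqrt\theta-\sqrt{\theta-J}}{\sqrt\theta-\sqrt J}-\sqrt J+\sqrt{\theta-J}\right]\sum_{j<l}\nu_j\nu_l.\tag{8}$$

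**(C) A lattice with shortcuts.** On a large two-dimensional torus, connect each unit to its 60 nearest neighbors. Select $M$ widely separated sites. For each site, turn $r\le26$ of the neighbors on its right into pacemakers.

Give the sites a common $\theta\in((r-1)J,rJ)$ and a common, largest $\beta$. Choose $\theta_i>Jp_i$ for the other followers adjacent to pacemakers, and $\theta_i=1/2$ for the rest. An excited site recruits the unit four places to its left, and from there all but $O(M)$ units. For $E=\lceil0.9n\rceil$, exactly $M$ disjoint sets contribute, with equal $V_S$, so $\omega=1/M$. Arbitrary shortcuts that avoid the sites and the pacemakers may be added before the followers are ranked.

## III. How an extreme event is generated and terminated

Throughout, the network is fixed and $\rho\to0$. Error terms are uniform in time, in the trajectory, and in $\varepsilon\le\delta^6$. The symbols $c$ and $C$ denote positive constants.

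### A. Response of single units

We write $\varepsilon\dot x=G$ for the first equation of a unit, and $u=\sum_jA_{ij}x_j$ for its input. The following rule and its mirror image are used repeatedly.

**Rule (F).** A level of $x$ at which $G>0$ cannot be crossed downward. If $G\ge c\delta^2$ on an interval of $x$ values, the unit leaves this interval upward within a *fast time* $O(\varepsilon/\delta^2)=O(\delta^4)$. During this time, $y$ changes by $o(\delta^2)$.

**Lemma 1.** For every $t_0$ after a transient, there are phases $\varphi_j$ such that $x_j(t)=U(\varphi_j+\nu_jt)+o(1)$ for all pacemakers and $|t-t_0|\le2T_p$, except within a time $o(\rho)$ of a jump of $U$. There, $x_j$ passes from one limit of $U$ to the other, monotonically up to $o(1)$.

For a follower, we drop the index and set $\xi=x/\delta$, $w=y/\delta^2$, and $z=\theta+w-u$. For bounded $\xi$, Eq. (1) becomes

$$G/\delta^2=(\xi-\sqrt\theta)^2-z+O(\delta),\qquad\rho\dot w=\beta(\xi-\gamma\delta w).\tag{9}$$

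Fix $\zeta>0$ such that $(n+3)\zeta\le\theta_i-J\min(r-1,p_i)$ for all followers. Let $R$ be a large constant. We use four terms:

- A follower is *low* if $\xi\le\sqrt\theta$.
- It is *at rest* if it is low and $\xi,w=O(1)$.
- It *rises* at time $t$ if $x(t)-x(t')\ge\zeta$ for some $t'\in[t-R\rho,t]$.
- Its input is *calm* at time $t$ if $u(t)-u(t')\le\theta-2\zeta$ for all these $t'$.

**Lemma 2.** Let $T=T_e/\beta$. For sufficiently large $R$, the following holds after a transient.

1. Under calm input, $z\ge\zeta$, and a low follower stays low.
2. After a time $41T$ of calm input, a follower is at rest. It stays at rest while the input is calm.
3. A low follower does not rise. A follower that rises at time $t$ reaches the right branch of $f_0$ and falls to the left branch within a time $T$. It then stays low for at least $T/9$, whatever its input. After $t+2R\rho$, it cannot rise again until it has been low and ceased to be so.

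Both lemmas are proved in Appendix A. Lemma 2 covers all trajectories, including canards that follow the unstable middle branch.

We enlarge $R$ so that it exceeds the spread of every pattern in the sets $\Omega_S$. A *coincidence* consists of $r$ upward jumps of the ideal oscillations $U(\varphi_j+\nu_jt)$ within a time $(R+1)\rho$. A time $t$ is *quiet* if $[t-R\rho,t]$, extended by the timing error of Lemma 1, contains fewer than $r$ such jumps.

At a quiet time, the pacemakers contribute at most $J\min(r-1,p_i)+o(1)$ to $u_i(t)-u_i(t')$. A follower that does not rise contributes less than $\zeta$. The choice of $\zeta$ therefore gives:

**Rule (Q).** At a quiet time, the input of a follower is calm unless an adjacent follower rises.

### B. Recruitment

Let $R_1=\ln(1/\rho)$.

**Lemma 3.** Consider a coincidence whose pattern lies in a fixed compact set of nondegenerate patterns. Suppose that no other pacemaker jump, up or down, occurs within $R_1\rho$ of it, and that all followers are at rest a time $R_1\rho/2$ before it. Then all members of $\mathcal C$ reach $x=1+o(1)$ within $o(\rho)$ of the last jump, and all other followers stay low. Until the next coincidence, no follower is excited again, and all are at rest after a time $O(T_e)$. Ranking is not required.

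*Proof.* Before the last jump, all times are quiet. By Rule (Q) and Lemma 2, the followers stay at rest, so they contribute only $o(1)$ to the inputs. By Lemma 1, each input is then a step function with steps $J$, up to $o(1)$.

Since $z\ge\zeta$, Rule (F) and Eq. (9) give $\xi=\sqrt\theta-\sqrt z+o(1)$ between the steps. In the time $s=t/\rho$, the margin thus obeys Eq. (5) up to $o(1)$. Because $R_1\to\infty$, it equals $\theta+o(1)$ before the first step. The last step therefore brings it to $z^*+o(1)$, before any recruitment is taken into account.

During a time $o(\rho)$, $w$ changes by $o(1)$ as long as $\xi$ is bounded. A follower that passes a large fixed value of $\xi$ is carried to $x=1+o(1)$ in a fast time. This is because $f_{a_i}(x)$ exceeds all other terms of $G$ on the way. If $z\le-c$, Eq. (9) forces the follower past this value.

Each excited follower lowers the margins of its neighbors by $1+o(1)$. Induction over the at most $n$ rounds of Eq. (6) shows that all of $\mathcal C$ is excited within $o(\rho)$.

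As long as all nonmembers are low, a nonmember has a margin of at least $z^*-|\{\text{neighbors in }\mathcal C\}|-o(1)$. By nondegeneracy this is bounded away from zero, so no nonmember can be the first to cease being low. During the next $3R\rho$, the inputs are constant up to $o(1)$, and Eq. (5) keeps these margins positive.

Afterwards, all times are quiet until the next coincidence. By Lemma 2(3), no follower rises until some low follower ceases to be low. By Rule (Q) and Lemma 2(1), this cannot happen. Lemma 2(2) completes the proof. ∎

### C. Termination

Over infinite times, borderline coincidences must be allowed for. They can produce canards and delayed excitations, which might sustain each other. Ranking excludes this.

**Lemma 4.** Let the followers be ranked, and let all times in $[t_0,t_1]$ be quiet. Then all followers are at rest on $[t_0+85T_e/\min_i\beta_i,\ t_1]$, whatever their state at $t_0$.

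*Proof.* Let $H$ be a connected set of followers with slowest member $h$, and let $T=T_e/\beta_h$. We show the following by induction on $|H|$: if no follower outside $H$ and adjacent to it rises during the quiet interval, then $H$ is at rest from $t_0+85T$ on.

Apply the induction hypothesis to the components of $H\setminus\{h\}$. Whenever $h$ does not rise, they come to rest within $85T/2000<T/20$ and remain so.

There is a time $t_2\le t_0+44T$ at which $h$ is low and all other members are at rest. If $h$ rises during $[t_0,t_0+42T]$, take $t_2$ to be $T/9$ after its fall. By Lemma 2(3), $h$ has then not risen for more than $T/20$. If $h$ does not rise during this interval, its input is calm from $t_0+T/20$ on. By Lemma 2(2), we can take $t_2=t_0+42T$.

From $t_2$ on, $h$ does not rise as long as it is low. The other members therefore stay at rest, the input of $h$ stays calm, and $h$ stays low. After a further $41T$, it is at rest as well.

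Applying this to the components of $F$ proves the lemma. ∎

Lemmas 1 and 4 prove part (a) of the theorem.

## IV. How extreme events are distributed in time

### A. Method

Every event disturbs the pacemakers, and we control their phases only for a time of order $T_p$. We therefore need averages over this time that are valid for *all* starting phases.

For a set $S$, labeled $1,\dots,r$, and a smooth function $h$ with compact support, we define the count

$$N_h(\varphi)=\sum_{l\in\mathbb Z^r}h\!\left(\frac{t_1}{T_w},\frac{t_2-t_1}{\rho},\dots,\frac{t_r-t_1}{\rho}\right),\qquad t_j=\frac{l_j-\varphi_j}{\nu_j}.\tag{10}$$

Since $T_w\rho^{r-1}=1$, its average over the phases is $\left(\prod_{j\in S}\nu_j\right)\int h$.

**Lemma 5.** The quantity $\sup_\varphi|N_h|$ is bounded in probability with respect to $\nu$. If $\Phi$ is a continuous function of finitely many counts, then

$$\sup_\varphi\left|\frac1{T_p}\int_0^{T_p}\Phi(\varphi+\nu t)\,dt-\int\Phi(\varphi')\,d\varphi'\right|\to0\quad\text{in probability}.$$

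**Lemma 6.** Let $B,B'\subset\mathbb R^r$ be bounded Borel sets in the coordinates of Eq. (10). Count the pairs of distinct $r$-tuples of jumps, of $S$ in $B$ and of $S'$ in $B'$. The mean of this number over phases and frequencies is at most $C|B||B'|+o(1)$, where $C$ depends only on $r$ and the frequency density.

Both lemmas are proved in Appendix B.

We also use the Chen–Stein bound [9]. Let $I_\alpha$ be finitely many indicators, each independent of the family of indicators outside a neighborhood $\mathcal N_\alpha\ni\alpha$. Then the total variation distance between $\sum I_\alpha$ and a Poisson variable with the same mean is at most

$$\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha}\mathbb EI_\alpha\,\mathbb EI_{\alpha'}+\sum_\alpha\sum_{\alpha'\in\mathcal N_\alpha\setminus\{\alpha\}}\mathbb E(I_\alpha I_{\alpha'}).\tag{11}$$

### B. Results

**Prediction and rate.** Fix a small $\kappa>0$. We call a coincidence *regular* if

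1. no further jump occurs within $R_1\rho$ of it,
2. no other coincidence occurs within $\kappa T_w$ of it, and
3. its pattern has distance at least $\kappa$ from the degenerate ones.

By Lemmas 3 and 4, a regular coincidence produces an event exactly when one is predicted, and at the predicted time. Every event lies within $O(T_e)$ of a coincidence. Because of the dead time, each coincidence accounts for at most one event. The number of prediction errors is therefore at most twice the number of irregular coincidences, up to boundary terms. We bound this number on an interval of length $T_p$, uniformly in the phases.

If condition 1 fails, $r+1$ distinct pacemakers jump within $2R_1\rho$. Fix these pacemakers and the directions of their jumps. Suppose that this happens twice, $q$ periods of the first pacemaker apart. Then the other $r$ numbers $q\nu_j/\nu_1$ lie within $O(R_1\rho)$ of integers, which has probability $O((R_1\rho)^r)$. The sum of these probabilities over $1\le q\le\rho^{1/2-r}$ tends to zero. With probability tending to one, such clusters thus recur only after a time $c\rho^{-1/2}T_w$. Their number is $o(T_p/T_w)$.

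For condition 2, choose $0\le h\le1$ with support of volume $O(\kappa)$. Let it equal one for coincidences with $|t_1|\le2\kappa T_w$. The function

$$\Phi=\Big(\sum_SN_h\Big)^2-\sum_SN_{h^2}$$

is a nonnegative sum over pairs. Each pair of coincidences within $\kappa T_w$ contributes at least $\kappa T_w$ to its time integral. By Lemma 6 and Markov's inequality, its phase average is at most $\kappa^{3/2}$ with probability $1-O(\kappa^{1/2})-o(1)$. By Lemma 5, condition 2 then fails $O(\kappa^{1/2})T_p/T_w$ times.

For condition 3, the degenerate patterns of bounded spread form a compact null set. The volume of its $\kappa$-neighborhood tends to zero with $\kappa$. Lemma 5, applied to a smooth majorant, shows that the failures are a correspondingly small multiple of $T_p/T_w$.

In all three cases, the interval ends contribute a number of coincidences that is bounded in probability. Since $\lambda T_w$ is bounded above and below, choosing first $\kappa$ and then $\rho$ small proves (b).

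The boundary of $\Omega_S$ is null, so we can enclose its indicator between smooth functions with nearly equal integrals. Lemma 5 then shows that the number of predicted events is $(1+o(1))\lambda T_p$. Together with (b), this proves (c).

**Exponential law.** Fix $\ell>0$, and for the moment let the phases be independent and uniform. Index the possible predicted events in $[0,\ell T_w]$ by $S$ and the jump numbers $l$. Declare two indices neighbors if their sets intersect.

The mean number of predicted events is $\lambda\ell T_w$. By Lemma 6 and Eq. (11), the distance $D_\ell$ of their number from the Poisson law satisfies

$$\mathbb E_\nu D_\ell\le C(\ell V)^2\omega+o(1).\tag{12}$$

Here, $C$ depends only on $r$ and the frequency density.

Let $N^\pm$ be sums of counts whose test functions enclose the indicators of the sets $[0,\ell]\times\Omega_S$ from above and below. The indicator that no event is predicted lies between $\max(1-N^+,0)$ and $\max(1-N^-,0)$. The phase averages of these bounds can be made arbitrarily close. Lemma 5 therefore transfers Eq. (12) to time averages over $T_p$, for all starting phases.

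Each prediction error affects the indicator for a time at most $\ell T_w$. By (b), the estimate carries over to the actual events. We now divide a trajectory into intervals of length $T_p$. The long-run fraction of times not followed by an event within $s/\lambda$ is then close to $e^{-s}$, where $s=\lambda\ell T_w$.

The ratio $\lambda T_w/V$ is bounded above and below in terms of $r$ and the frequency range alone. We can thus fix finitely many values of $\ell V$, independently of the network, for which $s$ runs through an arbitrarily fine grid on an arbitrarily long interval. For small $\omega_0$, Markov's inequality makes all errors on this grid small with high probability.

Let $Q(s)$ be the number of inter-event intervals up to time $T$ that exceed $s/\lambda$, divided by $\lambda T$. The fraction of times just considered equals

$$\int_s^\infty Q(s')\,ds'+O(T_p/T).$$

Since $Q$ is nonincreasing, it lies between difference quotients of this integral over neighboring grid cells. Moreover, $Q(0)$ is close to one by (c). Hence $Q$, and with it $H_T=Q/Q(0)$, is uniformly close to $e^{-s}$. This proves (d). ∎

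### C. Followers without ranking

Let the $\beta_i$ be arbitrary, for instance all equal. Start the pacemakers on their cycles at independent uniform phases, and the followers at $x_i=0$, $y_i=\delta^2u_i$. Then, for every fixed $\ell$, the events in $[0,\ell T_w]$ are exactly the predicted ones, with probability tending to one. Their number obeys Eq. (12).

To see this, note that Lemmas 1 and 2 need no transient for these initial conditions. The mean number of irregular coincidences in the interval tends to zero as first $\rho\to0$ and then $\kappa\to0$. For condition 1 this mean is $O((R_1\rho)^rT_w)$, for condition 2 we use Lemma 6, and for condition 3 a volume estimate suffices. Lemma 3 then applies to one coincidence after another.

## V. Conclusions

We have shown that Eq. (1) supports rare, short, self-terminating events with a sharp critical mass, an explicit rate, and nearly exponential intervals. The statements hold for all times, for open sets of parameters, and for every admissible initial condition. The topology enters only through Eqs. (6) and (7), and hub networks are included.

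The theorem also limits what can be inferred from interval statistics. The interval histogram of a single trajectory can be arbitrarily close to exponential while almost all events are predictable over arbitrarily many mean waiting times. Such a histogram alone therefore indicates neither a crisis nor a lack of long-term predictability.

Our result does not cover the parameter values simulated in Ref. [2], for which a proof remains open. We use two classes of units, very weak coupling, and widely separated time scales, and we have not quantified how small $\rho$ must be. Our critical mass counts nearly simultaneous pacemaker jumps, and an event lasts many pacemaker periods. The statements for infinite times require ranking. We neither need nor exclude chaos arising from borderline coincidences.

Several ingredients have predecessors. The picture of a critical mass that recruits the network is due to Ref. [2]. Mixtures of oscillatory and excitable units were studied in Ref. [10], and coincidence detection by neurons in Ref. [11]. Excitation by the jump of a neighbor is the fast threshold modulation of Ref. [12], and Lemma 1 is a forced version of classical estimates for relaxation oscillations [13]. Equation (6) is a threshold model of the type introduced in Ref. [14], and our ranking is a vertex ranking [15].

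On the statistical side, Poisson limits for close tuples of independent points go back to Ref. [16]. For random initial data, hitting times of shrinking targets under generic linear flows have non-Poissonian limit laws [17]. In our systems, the exponential law arises from superposing many weakly overlapping targets. Retaining finitely many resonant Fourier modes, as we do in Appendix B, is a familiar device for toral translations [18]. The relation between waiting times and inter-event intervals is the Palm–Khinchin identity [19].

What we add is the reduction of Eq. (1) to the cascade rule with all feedback retained, the termination of activity from arbitrary follower states, and an averaging estimate that is uniform in the phases. Together, these yield the statistics along every admissible trajectory.

## Appendix A: Estimates for single units

*Proof of Lemma 1.* The coupling term is bounded by some $\sigma=C\delta^2$. Suppose that $x<x_-$ and $y\ge y_-+3\sigma$. By Rule (F), $|f_a(x)-y|\le2\sigma$ after a fast time. Hence $x$ differs from the left branch by $O(\sigma/\sqrt{y-y_-})$.

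On this branch, $x-\gamma y$ is negative and bounded away from zero. The error in $dt/dy$ is thus also $O(\sigma/\sqrt{y-y_-})$, which is integrable. The time needed to reach any level $y\ge y_-+3\sigma$ is therefore correct up to $O(\sigma)$.

At $y=y_-+3\sigma$, the unit is in a small fixed neighborhood of $x_-$. There, $y$ decreases at a speed bounded away from zero, and the unit cannot leave to the left. Within a time $O(\sigma)$, it either leaves to the right or reaches $y\le y_--2\sigma$, where $G\ge\sigma$ throughout the neighborhood.

In both cases, Rule (F) carries it to the right branch, monotonically up to $o(1)$ and with $y=y_-+O(\sigma)$. The other half of the cycle is analogous. Each cycle adds a timing error $O(\delta^2)$, and $\delta^2T_p=\rho^{r-3/4}=o(\rho)$. ∎

*Proof of Lemma 2.* If $y\ge1/2$, Rule (F) gives $x\le-0.1$, so $y$ decreases. Thus $y\le1$ after a transient.

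(1) Let $u_*$ be a lower bound for $u$ on some time interval. If $w\le u_*-\zeta/2$, then $G\ge c\delta^2$ for all $x\le c'\delta$, with a small constant $c'>0$. After a fast time we have $\xi\ge c'$, and therefore $\dot w\ge c''/\rho$.

Taking $u_*=-nX$ shows that $w$ is bounded below after a transient. Now take $u_*$ to be the minimum of $u$ over $[t-R\rho,t]$. For large $R$, $w$ reaches $u_*-\zeta/2$ within this interval and cannot fall below $u_*-\zeta$ again.

Calm input therefore gives $z\ge\zeta$. By Eq. (9), $G<0$ at $\xi=\sqrt\theta$, so a low follower stays low.

(2) Let $K=\max(100\theta,32nX)$. For $K\delta^2\le y\le1$, we claim that $G\le-y/16$ on the strip

$$-\sqrt y/10\le x\le\gamma y+\sqrt y/10.$$

For $x\ge0$, we have $f_{a_i}(x)\le\min(x^2,x/4)$. If $y\le1/25$, then $x\le0.7\sqrt y$ on the strip, and otherwise $x\le3.5y$. Thus $f_{a_i}(x)\le7y/8$. For $x<0$, we have $a_i\le\sqrt y/5$ and $f_{a_i}(x)=|x|(a_i+|x|)(1+|x|)\le y/2$. The coupling term is at most $2nX\delta^2\le y/16$. This proves the claim.

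Consider a follower that is not low and has $w<K$. It has $\dot w\ge c/\rho$, so within a time $O(\rho)$ it becomes low or reaches $w=K$.

To the right of the strip, $\dot y\ge\sqrt y/(10T)$, so the follower can stay there for at most $20T$. Once it enters the strip, it is carried to the left of it and is low.

There, $\dot y\le-\sqrt y/(10T)$, so $w$ returns to $K$ within $20T$. Under calm input, the follower stays low, and $w$ cannot exceed $K+o(1)$ again. Rule (F) then bounds $\xi$ from below.

(3) Here we regard $f_{a_i}-f_0$ and the coupling as a perturbation of size $O(\delta)$. Let $X_L(y)$ be the left branch of $f_0$, extended by zero for $y\le0$. By Rule (F), $x\ge X_L(y)-o(1)$ after a transient.

During a rise, $y$ changes by $o(1)$, and $x$ crosses an interval of length $\zeta$ upward. Hence $f_0\ge y-o(1)$ on this interval. Since $f_0$ is a nonconstant polynomial, $f_0\ge y+c$ at some point of the interval, with $c=c(\zeta)>0$.

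This point must be positive and bounded away from zero, because $x\ge X_L(y)-o(1)$ and $y\ge-C\delta^2$. It follows that the follower is not low and that $y\le4/27-c$. By Rule (F), it moves to the right branch.

We now repeat the proof of Lemma 1 for this branch, with $\sigma=O(\delta)$. There, $x-\gamma y\ge2/9-o(1)$, so the follower reaches the knee $y=4/27$ and falls within $(2/3+o(1))T$. It cannot rise on the branch, where $x$ changes by $o(1)$ in a time $R\rho$. It cannot rise during the fall either, where $y=4/27+o(1)$.

After the fall, $|\dot y|\le0.8/T$. Hence $y\ge1/27$ for at least $T/9$, and the strip keeps the follower low during this time. ∎

## Appendix B: Estimates for coincidences

*Proof of Lemma 5.* For an integer vector $q$, let $|q|=\sum_j|q_j|$ and

$$\|q\|_\nu=T_w|q\cdot\nu|+\rho|q|.$$

The Fourier modes $q$ of $N_h$ are supported on $S$. Unfolding the sum in Eq. (10) shows that the coefficient of mode $q$ is $\prod_{j\in S}\nu_j$ times the Fourier transform of $h$, evaluated at

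$$-(T_w\,q\cdot\nu,\ \rho q_2\nu_2,\dots,\rho q_r\nu_r).$$

It is therefore bounded by $C(1+\|q\|_\nu)^{-r-1}$.

Let $\Gamma_K(\nu)$ be the set of modes that are supported on some set of $r$ pacemakers and satisfy $\|q\|_\nu\le K$. For $q\ne0$, the bounded frequency density gives

$$\mathbb P(T_w|q\cdot\nu|\le K)\le\frac{CK}{T_w|q|}.$$

Summing over $|q|\le K/\rho$ yields $\mathbb E|\Gamma_K|\le CK^r$ for $K\ge1$. By dyadic summation, the absolute values of the coefficients outside $\Gamma_K$ have a sum with mean $O(1/K)$. The sum over all modes has a bounded mean.

With high probability, each count is thus uniformly bounded and uniformly close to its truncation to $\Gamma_K$. By the Weierstrass theorem, it suffices to treat polynomials of a fixed degree $d$ in the truncated counts. Their coefficients have a bounded absolute sum, and their modes are sums of at most $d$ elements of $\Gamma_K$. We must show that no nonzero such sum is too resonant.

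Cover the frequency range with cubes of side $\rho^r$. For $\nu,\nu'$ in one cube, $T_w|q\cdot(\nu-\nu')|\le\rho|q|$, and hence $\Gamma_K(\nu)\subset\Gamma_{2K}(\nu')$.

Suppose that a cube contains a point $\nu'$ with $|\Gamma_{2K}(\nu')|\le L$. Then at most $(L+1)^d$ sums can occur anywhere in this cube. Each nonzero sum $q$ has a component of modulus at least one. Thus $|q\cdot\nu|<\rho^{r+1/8}$ holds on at most a fraction $2\rho^{1/8}$ of the cube.

The probability that some nonzero sum satisfies this inequality is therefore at most

$$\mathbb P(|\Gamma_{2K}|>L)+C(L+1)^d\rho^{1/8}.$$

This is small if we choose first $L$ large and then $\rho$ small. Outside this exceptional set, every nonconstant mode has a time average of modulus at most $1/(T_p\rho^{r+1/8})=\rho^{1/8}$, whatever $\varphi$ is. The constant mode gives the phase average. ∎

*Proof of Lemma 6.* Averaged over phase and frequency, the upward jumps of one pacemaker have a bounded intensity. Its period has a bounded density $g$ on some interval $[\tau_-,\tau_+]$.

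Pairs of its distinct jumps at a time lag $\Delta$ have an intensity of at most

$$C\sum_{q\ge1}\frac{g(|\Delta|/q)}{q}\le C\|g\|_\infty\left[1+\ln(\tau_+/\tau_-)\right].$$

Different pacemakers are independent. Pairs of tuples that share no jump therefore have a bounded intensity in their $2r$ jump times. They contribute at most $C|B||B'|(T_w\rho^{r-1})^2=C|B||B'|$.

Two distinct tuples that share a jump involve at least $r+1$ distinct pacemakers jumping within a time $O(\rho)$. Their mean number is $O(\rho^rT_w)=O(\rho)$. ∎
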